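\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\S{\mathbb{S}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}

\begin{document}
\title{Centrally symmetric sphere products from a linear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klee and Novik proved that $\S^i\times\S^{d-i-2}$ has a centrally symmetric triangulation with $2d$ vertices and a vertex-transitive action of a group of order $4d$. They identified their complex by means of Kreck's recognition theorem for products of spheres. An elementary proof is given here that treats all $0\leq i\leq d-2$ at once. The complex is invariant under a signed cyclic shift $R$, and the complex and a standard product of spheres turn out to be two cross-sections of the flow $e^{tR}$. The same flow shows that the Klee--Novik manifold $\B(i,d)$ is homeomorphic to $\S^i\times\mathbb{B}^{d-i-1}$.
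\end{abstract}

\section{Introduction}

How few vertices can a triangulated product of two spheres have if it is to carry a free involution? And given a candidate, how does one verify that it is a product of spheres? A centrally symmetric (cs) triangulation of $\S^i\times\S^{d-i-2}$ needs at least $2d$ vertices, see \cite[Section 1]{KN}. K\"uhnel and Lassmann \cite{KL} attained this bound for $i=1$. Sparla \cite{Sparla} attained it for $\S^2\times\S^2$ and conjectured that it is attained whenever the two factors have equal dimension. After Lutz \cite{Lutz} and Effenberger \cite{Eff} had verified further cases by computer, Klee and Novik settled all cases. In their theorem, $\D_m$ stands for the dihedral group with $2m$ elements.

\begin{theorem}[Klee--Novik \cite{KN}] \label{main-S}
Let $0\leq i\leq d-2$. Then $\S^i\times\S^{d-i-2}$ has a cs triangulation with exactly $2d$ vertices on which the following group acts vertex-transitively: $\Z_2\times\D_d$ if $i$ and $d-i$ are both even, and $\D_{2d}$ in all other cases.
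\end{theorem}

Their triangulation is the boundary of the complex $\B(i,d)$ formed by those facets of the $d$-dimensional cross polytope whose sign vectors change sign at most $i$ times. The hard part is to determine its topological type. In \cite{KN}, a shelling and an induction show that $\B(i,d)$ is a manifold. The homology of its boundary is then computed with the Mayer--Vietoris sequence and Poincar\'e--Lefschetz duality, and simple connectivity is checked. Finally, a theorem of Kreck \cite{Kreck} on hypersurfaces in spheres supplies the homeomorphism. Factors of dimension $0$ or $1$ require separate arguments.

The later constructions of Wang and Zheng \cite{WZ} also rest on Kreck's theorem. Klee and Novik remark that $\B(i,d)$ collapses to a sphere and hence is a disc bundle, and Machacek \cite{Mach} proved manifold and collapsing results for its antipodal quotient. One could pursue this toward a product structure, but that again means first proving that the complex is a manifold and then invoking a structure theory, this time that of regular neighborhoods.

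We keep the Klee--Novik complex and construct the homeomorphism directly. The tools are the leading term of a power series, the eigenvectors of a cyclic shift, and the connectedness of $\R$. No algebraic or PL topology is used, there are no cases, and we do not need to know in advance that the complex is a manifold. Theorem \ref{main-S} follows from parts (a) and (b) of the next result. Parts (c) and (d) are included so that all of \cite[Theorem 1.2]{KN} is recovered; there, (c) is stated with the homology of $\B(i,d)$ in place of its homeomorphism type.

\begin{theorem} \label{main-B}
Let $0\leq i\leq d-2$.
\begin{enumerate}
\item[(a)] $\B(i,d)$ and $\partial\B(i,d)$ are cs. They are preserved by an action of $\D_{2d}$ (for odd $i$) or $\Z_2\times\D_d$ (for even $i$) that is transitive on the $2d$ vertices of the cross polytope.
\item[(b)] $\partial\B(i,d)$ is homeomorphic to $\S^i\times\S^{d-i-2}$.
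\item[(c)] $\B(i,d)$ is homeomorphic to $\S^i\times\mathbb{B}^{d-i-1}$, and both $\B(i,d)$ and its boundary are combinatorial manifolds.
\item[(d)] Every $i$-face of the cross polytope lies in $\B(i,d)$, and the facets outside $\B(i,d)$ generate a copy of $\B(d-i-2,d)$.
\end{enumerate}
\end{theorem}

The idea fits in a few lines. Let $R(v_1,\ldots,v_d)=(v_2,\ldots,v_d,(-1)^iv_1)$, and let $e^{tR}$ act on the sphere of rays in $\R^d$. This flow leads away from a great $(d-i-2)$-sphere lying outside $\B(i,d)$ and toward a great $i$-sphere lying inside it. It can cross $\partial\B(i,d)$ only inward, so every trajectory between the two spheres crosses it exactly once. Every such trajectory also crosses exactly once the product of spheres that lies halfway between them. Sliding along trajectories gives the homeomorphism.

The ingredients have a history. The complex, its symmetries, and the proof of part (d) come from \cite{KN}. The closest precedent for the method is the proof by Galashin, Karp, and Lam \cite{GKL} that the totally nonnegative Grassmannian is a ball. They use the flows of $R$ and $R+R^{T}$ and the same splitting into eigenspaces, and they too compare two cross-sections of a flow; see also Karp \cite{Karp}. That cyclic systems of differential equations decrease the number of sign changes is known from Mallet-Paret and Smith \cite{MPS} (see also \cite{BSZM}), and our Lemma \ref{crossing} is essentially the local step in the classical Budan--Fourier theorem. What appears to be new is the use of these ideas to identify $\partial\B(i,d)$. We prove everything we need from them.

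Section 2 fixes notation. Section 3 recalls the construction and proves part (a) of Theorem \ref{main-B}. Section 4 proves part (b) and Theorem \ref{main-S}. Section 5, which is not needed for Theorem \ref{main-S}, treats parts (c) and (d).

\section{Preliminaries}

Write $[d]=\{1,\ldots,d\}$, and let $C^*_d$ be the boundary complex of the cross polytope with vertices $\pm e_1,\ldots,\pm e_d\in\R^d$. Its facets $\{w_1e_1,\ldots,w_de_d\}$ are indexed by the {\em sign vectors} $w\in\{1,-1\}^d$. The cone over the facet $w$ is the closed orthant
$$O_w=\{v\in\R^d \ :\ w_jv_j\geq 0 \mbox{ for all } j\in[d]\}.$$
For a cone $X\subseteq\R^d$, let $\S(X)$ be the space of rays in $X$, topologized as a subset of the unit sphere. If $X$ is the cone over a subcomplex of $C^*_d$, then radial projection identifies that subcomplex with $\S(X)$.

A simplicial complex is {\em centrally symmetric} if it has a simplicial involution that fixes no nonempty face. In particular, every subcomplex of $C^*_d$ invariant under $-I$ is cs. The {\em boundary} $\partial\Delta$ of a pure complex $\Delta$ is generated by the codimension-one faces that lie in exactly one facet.

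\section{The main construction}

Fix $0\leq i\leq d-2$. A {\em switch} of a sign vector $w$ is an index $j\in[d-1]$ with $w_j\neq w_{j+1}$.

\begin{defn}[\cite{KN}]
The facets of $C^*_d$ with at most $i$ switches generate the complex $\B(i,d)$. The remaining facets generate the complex $\C(i,d)$.
\end{defn}

Let $B$ and $C$ be the cones over these two complexes. They are closed and cover $\R^d$. Moreover,
\begin{equation} \label{boundary}
\partial\B(i,d)=\B(i,d)\cap\C(i,d), \quad\mbox{ and so }\quad \partial\B(i,d)\cong\S(B\cap C).
\end{equation}
Indeed, each $(d-2)$-face of $C^*_d$ lies in two facets, which gives one inclusion. Conversely, if a face lies in a facet of each complex, turn the first facet into the second by changing their differing signs one at a time. Some step crosses a $(d-2)$-face of $\partial\B(i,d)$, and that face contains the given one.

It is better to count switches cyclically. Extend every $v\in\R^d$ to a sequence indexed by $\Z$ by the rule
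$$v_{j+d}=(-1)^iv_j.$$
A {\em cyclic switch} of a sign vector $w$ is any $j\in\Z$ with $w_j\neq w_{j+1}$. Let $c(w)$ be the number of cyclic switches in one period, say in $[d]$. Since $w_{d+1}=(-1)^iw_1$, we have $c(w)\equiv i \pmod 2$. The number of ordinary switches is $c(w)$ or $c(w)-1$. Hence
\begin{equation} \label{cyclic}
w\in\B(i,d)\iff c(w)\leq i, \qquad\quad w\in\C(i,d)\iff c(w)\geq i+2.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main-B}(a)]
Define signed permutation matrices $R$ and $E$ by
$$(Rv)_j=v_{j+1},\qquad (Ev)_j=v_{d+1-j}.$$
Shifting, reflecting, or negating a sequence does not change $c$. By \eqref{cyclic}, the group $G=\langle R,E,-I\rangle$ therefore preserves $\B(i,d)$ and its boundary. Already $R$ and $-I$ act transitively on the vertices $\pm e_j$. The relations
$$E^2=I,\qquad ERE=R^{-1},\qquad R^d=(-1)^iI$$
exhibit $G$ as a quotient of $\D_{2d}$ for odd $i$, and of $\Z_2\times\D_d$ for even $i$.
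\end{proof}

For $d\geq3$ these actions are faithful: $G$ induces $2d$ permutations of the coordinate axes and $-I$ fixes every axis, so $|G|\geq 4d$. (For $d=2$ the boundary consists of four points, on which $\Z_2\times\D_2$ has no faithful action.)

\section{The boundary of $\B(i,d)$}

For $v\in\R^d$ and $t\in\R$, put $v(t)=e^{tR}v$. In coordinates,
\begin{equation} \label{series}
v_j(t)=v_j+v_{j+1}\,t+v_{j+2}\,\frac{t^2}{2!}+\cdots\qquad (j\in\Z).
\end{equation}
We need two lemmas. The first says that the flow crosses the boundary only inward, and the second locates the two great spheres.

\begin{lemma} \label{crossing}
Let $0\neq v\in B\cap C$. Then $v(t)\notin C$ for all small $t>0$, and $v(t)\notin B$ for all small $t<0$.
\end{lemma}

\begin{lemma} \label{splitting}
There is an orthogonal decomposition $\R^d=P\oplus Q$ into $R$-invariant subspaces, with $\dim P=i+1$ and $\dim Q=d-i-1$, such that
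\begin{enumerate}
\item[(i)] $\langle Rp,p\rangle\geq\cos\frac{i\pi}{d}\,\|p\|^2$ for $p\in P$, and $\langle Rq,q\rangle\leq\cos\frac{(i+2)\pi}{d}\,\|q\|^2$ for $q\in Q$;
\item[(ii)] $B\cap Q=\{0\}$ and $C\cap P=\{0\}$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from them.

\begin{proof}[Proof of Theorem \ref{main-B}(b)]
Let $U$ be the space of rays not contained in $P\cup Q$. The maps $e^{tR}$ define a flow on $U$, and $\S(B\cap C)\subset U$ by Lemma \ref{splitting}(ii). Writing $v=p+q$ with $p\in P$ and $q\in Q$, define a function on $U$ by $h(v)=\log(\|p\|/\|q\|)$. Its zero set $T$ is homeomorphic to $\S(P)\times\S(Q)=\S^i\times\S^{d-i-2}$. By Lemma \ref{splitting}(i),
$$
\frac{d}{dt}\,h(v(t))=\frac{\langle Rp(t),p(t)\rangle}{\|p(t)\|^2}-\frac{\langle Rq(t),q(t)\rangle}{\|q(t)\|^2}
\geq\cos\frac{i\pi}{d}-\cos\frac{(i+2)\pi}{d}>0.
$$
So $h$ increases from $-\infty$ to $+\infty$ along every trajectory. Each trajectory thus meets $T$ exactly once, and by the implicit function theorem the time of meeting depends continuously on the starting point. This gives a continuous map $\varphi:U\to T$ whose fibers are the trajectories. We claim that each trajectory also meets $\S(B\cap C)$ exactly once.

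{\em At least once.} As $t\to+\infty$ we have $h\to+\infty$, so the ray of $v(t)$ approaches $\S(P)$. The compact set $\S(C)$ is disjoint from $\S(P)$, and so $v(t)\in B\setminus C$ for large $t$. In the same way, $v(t)\in C\setminus B$ for large $-t$. Since $B$ and $C$ are closed and cover $\R^d$, a path from $C$ to $B$ must meet $B\cap C$.

{\em At most once.} By Lemma \ref{crossing}, the closed set of times with $v(t)\in B\cap C$ is discrete. If it had more than one element, it would have two consecutive ones, $t_1<t_2$. By the same lemma, $v(t)$ lies in $B$ just after $t_1$ and in $C$ just before $t_2$. It therefore meets $B\cap C$ strictly between $t_1$ and $t_2$, a contradiction.

Hence $\varphi$ restricts to a continuous bijection from the compact space $\S(B\cap C)$ onto the Hausdorff space $T$. Such a map is a homeomorphism, and \eqref{boundary} completes the proof.
\end{proof}

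It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{crossing}]
For small $t\neq0$, each $v_j(t)$ is nonzero and has the sign of the first nonzero term in \eqref{series}. Thus $v(t)$ lies in a single orthant $O_{w}$, this orthant contains $v$, and
\begin{equation} \label{signs}
\mbox{if $v_j=0$, then $v_j(t)\,v_{j+1}(t)$ has the sign of $t$.}
\end{equation}
Let $a<b$ be consecutive elements of $\{j\in\Z: v_j\neq0\}$. For every orthant containing $v$, the parity of the number of cyclic switches among $a,\ldots,b-1$ is the same, being determined by the signs of $v_a$ and $v_b$. By \eqref{signs}, none of $a+1,\ldots,b-1$ is a cyclic switch of $w$ if $t>0$, and all of them are if $t<0$. So among $a,\ldots,b-1$, the vector $w$ has as few cyclic switches as this parity allows if $t>0$, and as many as it allows if $t<0$.

Summing over a period, we see that among the orthants containing $v$, the orthant $O_w$ minimizes $c$ if $t>0$ and maximizes $c$ if $t<0$. As $v\in B\cap C$, the minimum is at most $i$ and the maximum is at least $i+2$. The lemma now follows from \eqref{cyclic}.
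\end{proof}

\begin{example}
Take $d=4$, $i=1$, and $v=e_1$. The leading terms of $v(t)$ are $(1,-t^3/6,-t^2/2,-t)$. The signs are $(+,+,-,+)$ just before time $0$, with two switches, and $(+,-,-,-)$ just after, with one.
\end{example}

\begin{proof}[Proof of Lemma \ref{splitting}]
Let $\zeta=e^{\pi\sqrt{-1}/d}$. For $k\equiv i\pmod 2$, the vector $u_k=(\zeta^{kj})_{j\in[d]}$ is an eigenvector of the orthogonal matrix $R$ with eigenvalue $\zeta^k$. The two families
$$u_{-i},\ u_{-i+2},\ \ldots,\ u_i \qquad\mbox{and}\qquad u_{i+2},\ u_{i+4},\ \ldots,\ u_{2d-i-2}$$
have $i+1$ and $d-i-1$ members. Their eigenvalues are distinct, so together they form an orthogonal basis of $\mathbb{C}^d$, and each family is closed under complex conjugation. Let $P$ and $Q$ consist of the real vectors in their respective spans. The real part of $\zeta^k$ is at least $\cos\frac{i\pi}{d}$ in the first family and at most $\cos\frac{(i+2)\pi}{d}$ in the second. This gives (i).

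For (ii), associate with each $S\subseteq[d]$ the vector $f^S\in\R^d$ with coordinates
$$f^S_j=\prod_{m\in S}\sin\frac{(j-m-\frac12)\pi}{d}\qquad(j\in[d]).$$
The factor indexed by $m$ is negative for $j\leq m$ and positive for $j>m$. So $f^S$ has no zero coordinates, and its switches are the elements of $S\cap[d-1]$. Each factor is a linear combination of $\zeta^j$ and $\zeta^{-j}$, so $f^S$ is a linear combination of the vectors $(\zeta^{kj})_j$ with $k=-|S|,-|S|+2,\ldots,|S|$.

Now let $S\subseteq[d]$ be the set of cyclic switches of a sign vector $w$, so that $|S|=c(w)\equiv i\pmod 2$. Up to sign, both
$$f^S \qquad\mbox{and}\qquad g=\big((-1)^jf_j^{[d]\setminus S}\big)_{j\in[d]}$$
lie in the interior of $O_w$. If $c(w)\leq i$, then $f^S\in P$. If $c(w)\geq i+2$, then $g\in Q$: since $(-1)^j=\zeta^{dj}$, the vector $g$ involves only the $u_k$ with $c(w)\leq k\leq 2d-c(w)$. A nonzero vector of an orthant has positive inner product with every interior point of that orthant. Hence no nonzero vector of $B$ is orthogonal to $P$, and no nonzero vector of $C$ is orthogonal to $Q$. This is (ii).
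\end{proof}

\begin{proof}[Proof of Theorem \ref{main-S}]
By Theorem \ref{main-B}(a,b), $\partial\B(i,d)$ is a cs triangulation of $\S^i\times\S^{d-i-2}$. It is nonempty and invariant under a group that is transitive on the vertices of $C^*_d$, so it has all $2d$ of them. The group is the required one, except possibly when $i$ is even and $d-i$ is odd. But then $d$ is odd, and $\Z_2\times\D_d\cong\D_{2d}$, with generators $-R$ and $E$.
\end{proof}

\section{Remarks on the manifold $\B(i,d)$}

We finish with the two parts of Theorem \ref{main-B} that were not needed above. A complex is a {\em combinatorial manifold} if all its vertex links are PL balls or PL spheres of one and the same dimension. We use three standard facts, for which see \cite[Chapters 2 and 3]{RS}. The boundary of a combinatorial manifold is a combinatorial manifold. The cone over a PL ball or sphere is a PL ball whose boundary contains the base. If two PL $n$-balls intersect in a PL $(n-1)$-ball lying in the boundary of each, then their union is a PL $n$-ball. The gluing of cones below is of the kind used in \cite[Section 3.2]{WZ}.

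\begin{proof}[Proof of Theorem \ref{main-B}(c)]
By Section 4, the map $(x,t)\mapsto e^{tR}x$ is a homeomorphism $T\times\R\to U$. In these coordinates $\S(B\cap C)$ is the graph of a continuous function $\sigma:T\to\R$, and $\S(B)\cap U$ is the set where $t\geq\sigma(x)$. Choose $K>\max|\sigma|$. On each line $\{x\}\times\R$, fix the points with $|t|\geq K$, send $\sigma(x)$ to $0$, and interpolate linearly on the two remaining intervals. This is a compactly supported homeomorphism of $U$, so it extends by the identity to the whole sphere. Since $\S(B)$ contains $\S(P)$ and misses $\S(Q)$, its image is the set of rays with $\|q\|\leq\|p\|$. The map $p+q\mapsto(p/\|p\|,\,q/\|p\|)$ identifies this set with $\S^i\times\mathbb{B}^{d-i-1}$.

For $0\leq k\leq n$, let $L(k,n)\subseteq C^*_n$ be generated by the facets $w$ for which $(w_1,\ldots,w_n,1)$ has at most $k$ switches. The link of $e_d$ in $\B(i,d)$ is $L(i,d-1)$. By vertex-transitivity, it is enough to show that $L(k,n)$ is a PL $(n-1)$-ball whenever $k<n$. We use induction on $n$, noting that $L(0,n)$ is a simplex and $L(n,n)=C^*_n$ is a PL sphere. For $0<k<n$, sorting the facets by their last sign gives
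$$L(k,n)=(e_n*X)\cup\big((-e_n)*Y\big),\qquad X=L(k,n-1),\quad Y=-L(k-1,n-1).$$
Changing the last entry of a sign vector adds at most one switch, so $Y\subseteq X$. By induction, the two cones are PL $(n-1)$-balls, and their intersection $Y$ is a PL $(n-2)$-ball in the boundary of each. Their union is therefore a PL ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-B}(d)]
An $i$-face of $C^*_d$ prescribes $i+1$ signs. They extend to a sign vector with at most $i$ switches, by giving all the coordinates in each gap the sign of one prescribed coordinate adjacent to that gap. For the second assertion, the automorphism $e_j\mapsto(-1)^je_j$ of $C^*_d$ turns a facet with $s$ switches into one with $d-1-s$ switches. It therefore carries $\C(i,d)$ onto $\B(d-i-2,d)$.
\end{proof}

\end{document}
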